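\documentclass[12pt]{amsart}
\usepackage{amssymb, fullpage}
\usepackage[mathscr]{euscript}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\Sa}[1]{\mathscr{#1}}
\newcommand{\Cal}[1]{\mathcal{#1}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\rcf}{\mathrm{RCF}}
\newcommand{\dlo}{\mathrm{DLO}}
\newcommand{\hyp}{\mathrm{Hyp}}
\newcommand{\vvec}{\mathrm{Vec}}
\newcommand{\nil}{\mathrm{Nil}}
\newcommand{\bil}{\mathrm{Bil}}
\newcommand{\alt}{\mathrm{Alt}}
\newcommand{\rel}{\operatorname{Rel}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title[]{Higher arity trace equivalence: short proofs}
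\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walsberg proved that Hilbert space, Urysohn space, and the generic nilpotent Lie algebras, alternating forms, linear orders on tuples, and hypergraphs are each trace equivalent, or locally so, to a generic function with values in a simpler structure.
We give a short proof.
Generic linear functionals take the place of differential algebra, and triangular operators take the place of free nilpotent Lie algebras.
As a result the statements previously proven in characteristic zero hold over every infinite field.
We also derive his companion theorem on groups directly from the Hales--Jewett theorem.
\end{abstract}

\maketitle

\section*{Introduction}
One analogy lies behind the arguments in this note.
\begin{center}
Gram matrix : Hilbert space :: Adjacency matrix : The random graph.
\end{center}
On either side the matrix of a tuple of distinct points determines its type, and an off-diagonal block of the matrix can be prescribed at will.
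Walsberg~\cite{W4}, building on the composition lemma of Chernikov and Hempel~\cite{CH}, showed that these two properties determine a theory up to trace equivalence.

\medskip
The relevant notions come from \cite{W1, W2}.
A structure $\Sa O$ is {\bf trace definable} in $\Sa M$ if all of its definable sets are pullbacks of $\Sa M$-definable sets along a single map $O \to M^n$.
It is {\bf locally trace definable} in $\Sa M$ if the map may depend on the set.
Two theories are {\bf (locally) trace equivalent} if each has a model which is (locally) trace definable in a model of the other.
Let $D_k(T)$ be the theory of a generic function $P^k \to M$ with values in a model $\Sa M$ of $T$.
Write $\vvec_p$ for the theory of infinite $\F_p$-vector spaces and $\hyp_k$ for that of the generic $k$-hypergraph.
The main theorem of \cite{W4} is as follows.

\begin{thmA}
Let $p$ be a prime. Let $k \ge 2$ in \textup{(2)} and \textup{(4)}, and $k \ge 1$ in \textup{(6)} and \textup{(7)}.
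\begin{enumerate}[leftmargin=*]
\item $D_2(\rcf)$ is trace equivalent to the theory of infinite-dimensional Hilbert space, whether real or complex.
\item $D_k(\vvec_p)$ is trace equivalent to the theory $\nil^k_p$ of the generic nilpotent Lie algebra of class $k$ over $\F_p$.
\item $D_2(\vvec_p)$ is trace equivalent to the theory $\bil_p$ of the generic alternating bilinear map $V^2 \to W$ of $\F_p$-vector spaces.\footnote{The informal statement in \cite{W4} calls this map non-degenerate. The precise statement, \cite[Prop.~3.18]{W4}, is about the Fra\"iss\'e limit, as is ours.}
\item If $T$ is the theory of an infinite field, then $D_k(T)$ is locally trace equivalent to the two-sorted theories $\nil^k_T$ and $\alt^k_T$ of generic class $k$ nilpotent Lie algebras and generic alternating $k$-linear forms over models of $T$.
\item If $\Sa R$ is any expansion of $(\R; +, <)$, then $D_2(\Th(\Sa R))$ is trace equivalent to the theory of Urysohn space with distance sort $\Sa R$.
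\item $D_k(\dlo)$ is trace equivalent to the theory of a generic linear order on $k$-tuples.
\item If $T$ is the theory of a finite structure with more than one element, then $D_k(T)$ is trace equivalent to $\hyp_k$.
If $m \ge 2$, then $D_k(\hyp_m)$ is trace equivalent to $\hyp_{km}$.
\end{enumerate}
\end{thmA}

Walsberg proves (3) for odd $p$, and (4) for fields of characteristic zero or of infinite imperfection degree.
His is the only earlier proof we know of.
We keep its two-step plan: show that types are governed by $k$-ary functions, and show that a definable function can be made to take prescribed values on a grid.
The savings are as follows.
\begin{itemize}[leftmargin=*]
\item The longest argument in \cite{W4} reduces a vector space to its scalar field by means of a derivation, Wronskians, and an induction on terms.
We use linear functionals with algebraically independent coefficients, and need only that one determinant is non-zero (Lemma~\ref{lem:functionals}).
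\item Prescribed Lie brackets were obtained from a quotient involving a free nilpotent Lie algebra, using Hall bases.
We write down triangular operators (Lemma~\ref{lem:tables}).
\item Items (6) and (7) went through theories with many generic functions or orders and a composition theorem for $D_m(D_n(T))$.
We give the required maps explicitly.
\item One short back-and-forth argument handles $D_k(T)$, Hilbert space, and Urysohn space.
It replaces two model companion and amalgamation arguments and an appeal to a theorem of Solovay, Arthan, and Harrison~\cite{SAH}.
\end{itemize}
Beyond textbook model theory, the proof of Theorem~A assumes only that the generic Lie algebras and forms exist and eliminate quantifiers (Facts~\ref{fact:finite} and \ref{fact:two sorted}).
These facts are also assumed in \cite{W4}.
No result of that paper is used without proof.

\medskip
We also reprove the other theorem stated in the introduction of \cite{W4}.

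\begin{thmB}
Let $\Gamma$ be a group with no finite bound on the size of its abelian subgroups, and let $T$ eliminate quantifiers in a relational language of bounded arity.
Then there is no $k$ for which $\Gamma$ is locally $k$-trace definable in a model of $T$.
\end{thmB}

The original proof reuses part of a proof by Oger, which rests on the Graham--Leeb--Rothschild theorem.
Ours applies the Hales--Jewett theorem to a single equation, by an argument taken from communication complexity.

\subsection*{Conventions}
Structures have at least two elements, and theories are complete unless we say otherwise.
Definability allows parameters.
A two-sorted structure is viewed as a one-sorted structure on the disjoint union of its sorts.
If $f$ is a $k$-ary function and $a$ is a tuple, then $f[a]$ is the tuple of all values $f(a_{i_1}, \ldots, a_{i_k})$.

\section{Witnesses for (local) $k$-trace definability}
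Fix $k \ge 1$.
Call a family $\Cal E$ of functions $O^k \to M$ a {\bf $k$-witness} for $\Sa O$ in $\Sa M$ if every $\Sa O$-definable relation can be written in the form
\begin{equation}\label{eq:witness}\tag{$*$}
\Sa M \models \vartheta(e_1(u_1), \ldots, e_d(u_d)).
\end{equation}
Here $\vartheta$ is a formula with parameters from $M$, each $e_j$ is in $\Cal E$, and each $u_j$ is a $k$-tuple of variables and elements of $O$.
Following \cite[\S~1]{W4}, we say that $\Sa O$ is {\bf locally $k$-trace definable} in $\Sa M$ if it has a $k$-witness there, and {\bf $k$-trace definable} if it has a finite one.
We apply these terms to a pair of theories when they apply to some pair of models.
For $k = 1$ we recover (local) trace definability, and it then makes no difference which model of the first theory is used~\cite[\S~1.2]{W3}.

\medskip
Conditions of the form (\ref{eq:witness}) are closed under boolean combinations and under substituting variables or parameters for variables.
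So a witness need only be checked on relations which generate the definable sets under these operations.
A witness in $\Sa M$ is also a witness in any elementary extension of $\Sa M$.
When listing a witness we allow functions that have fewer than $k$ arguments, take tuples as values, or are defined only on a product of sorts: add dummy arguments, take coordinates, and extend arbitrarily.
When $\Sa O$ has two sorts we tacitly include a two-valued function recording the sort of an element.

\medskip
We use the following standard consequence of compactness.

\begin{fact}\label{fact:compact}
Let $\Delta$ be a set of formulas in the variables $x$, closed under boolean combinations.
Suppose that, in every model of $S$, tuples which agree on $\Delta$ have the same type.
Then every formula in $x$ is equivalent in $S$ to a member of $\Delta$.
\end{fact}

Let $S$ be a consistent, possibly incomplete, theory of two-sorted structures $(P, \Sa M, f, \ldots)$, where $\Sa M \models T$ and $f \colon P^k \to M$.
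Take two $\aleph_0$-saturated models of $S$, with finite tuples $a, a'$ from their first sorts and $c, c'$ from their second sorts.
Write $(a, c) \sim (a', c')$ if $a$ and $a'$ satisfy the same equalities and $(f[a], c)$ and $(f[a'], c')$ have the same type in $T$.
By saturation, any elements of $M$ appended to $c$ can be matched by elements appended to $c'$.
Say that $f$ {\bf controls} $S$ if the following hold whenever $(a, c) \sim (a', c')$.
\begin{enumerate}[(i), leftmargin=*]
\item The two tuples satisfy the same unnested atomic formulas.
\item If $b \in P$ is not an entry of $a$, then $(ab, c) \sim (a'b', c')$ for some $b'$.
\end{enumerate}
Condition (i) is automatic when $f$ is the only symbol outside the language of $T$.

\begin{lemma}\label{lem:control}
Suppose that $f$ controls $S$.
Then $S$ is complete, and every formula in variables $x$ of the first sort and $y$ of the second is equivalent to a boolean combination of equalities and formulas $\vartheta(f[x], y)$, with $\vartheta$ in the language of $T$.
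If $k \ge 2$ or $T$ has infinite models, then $S$ is $k$-trace definable in $T$.
\end{lemma}

\begin{proof}
The relation $\sim$ is a back-and-forth system which relates the empty tuples.
So $S$ is complete and related tuples have the same type.
Fact~\ref{fact:compact} gives the description of formulas.
For a $k$-witness take $f$, the identity on $M$, and a function detecting equality on $P$.
The last can be a two-valued binary function if $k \ge 2$, and an injection of $P$ into an elementary extension of $\Sa M$ if $M$ is infinite.
\end{proof}

\section{The universal theory $D_k(T)$}
The statements in this section are due to Walsberg~\cite[Lemma~2.6, Thm.~2.8, Lemmas~3.8 and 3.9]{W4}.

\subsection{Generic functions}
A function $f \colon P^k \to M$ is {\bf generic} if, for each finite $A \subseteq P$, every extension of $f|_{A^k}$ to a function $(A \sqcup \{\ast\})^k \to M$ is realized by taking $\ast$ to be some point of $P \setminus A$.
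This is a first order axiom scheme, and $D_k(T)$ is the theory of all $(P, \Sa M, f)$ with $\Sa M \models T$ and $f$ generic.

\medskip
Every function $P_0^k \to M$ extends to a generic function $P^k \to M$.
Indeed, add a point for each extension to be realized, assign the remaining values arbitrarily, and repeat $\omega$ times.
If $P_0$ and $M$ are countable then so is $P$.

\begin{lemma}\label{lem:qe}
The function $f$ controls $D_k(T)$, so the conclusions of Lemma~\ref{lem:control} hold for $D_k(T)$.
\end{lemma}

\begin{proof}
Given $(a, c) \sim (a', c')$ and a new point $b$, append $f[ab]$ to $c$ and match it on the other side.
The matching tuple describes a one-point extension of the restriction of $f$ to $a'$.
Let $b'$ realize it.
\end{proof}

\subsection{Comparing a theory with $D_k(T)$}
The next two results give the two directions of every equivalence in Theorem~A.

\begin{theorem}\label{thm:upper}
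If $S$ is (locally) $k$-trace definable in $T$, then $S$ is (locally) trace definable in $D_k(T)$.
The converse holds if $k \ge 2$ or $T$ has infinite models.
\end{theorem}

The converse explains the word ``universal'', but we will not need it.

\begin{proof}
Let $\Cal E$ be a $k$-witness for $\Sa O \models S$ in $\Sa M \models T$.
Choose $(P, \Sa M, f) \models D_k(T)$ with $\Cal E \times O \subseteq P$ and
\[
f((e, a_1), \ldots, (e, a_k)) = e(a_1, \ldots, a_k) \quad \text{for all $e \in \Cal E$ and $a_1, \ldots, a_k \in O$.}
\]
The maps $a \mapsto (e, a)$, one for each $e \in \Cal E$, form a $1$-witness for $\Sa O$ in $(P, \Sa M, f)$.

\medskip
The converse is trivial if $S$ has a finite model.
Otherwise take $\Sa O \models S$ with $|O| \ge |S|$ and a $1$-witness $\Cal F$ for $\Sa O$ in some $\Sa N \models D_k(T)$.
Expressing the parameter-free formulas of $\Sa O$ takes at most $|S|$ parameters from $N$.
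Add to $\Cal F$ one function whose image contains them.
Let $\Cal E$ be the finite $k$-witness for $\Sa N$ from Lemma~\ref{lem:control}, which expresses parameter-free formulas using only variables as arguments.
Then the functions $e(\tau_1(x_1), \ldots, \tau_k(x_k))$, with $e \in \Cal E$ and $\tau_i \in \Cal F$, form a $k$-witness for $\Sa O$.
It is finite if $\Cal F$ is.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $(P, \Sa M, f) \models D_k(T)$, let $\Sa N$ be infinite, and let $\iota \colon M \to N^m$ be a $1$-witness for $\Sa M$ in $\Sa N$.
Suppose that for some $\Sa N$-definable function $g$ the system
\[
g(x^1_{s_1}, \ldots, x^k_{s_k}) = \iota(f(s_1, \ldots, s_k)) \qquad (s_1, \ldots, s_k \in P),
\]
in tuples of unknowns $x^i_s$, is finitely satisfiable in $\Sa N$.
Then $D_k(T)$ is trace definable in $\Th(\Sa N)$.
\end{lemma}

\begin{proof}
Solve the system in an elementary extension $\Sa N^*$ of cardinality at least $|P|$.
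Each formula $\vartheta(f[x], y)$ is an $\Sa N^*$-definable condition on the images of $f[x]$ and $y$ under $\iota$, and the system expresses the former through $g$.
So by Lemma~\ref{lem:qe} the map $\iota$, the $k$ maps $s \mapsto x^i_s$, and an injection $P \to N^*$ form a $1$-witness for $(P, \Sa M, f)$.
\end{proof}

\section{Examples}

\subsection{Hypergraphs and linear orders}
Let $T$ be the theory of a finite structure, $\hyp_m$, or $\dlo$.
Fix a countable $(P, \Sa M, f) \models D_k(T)$, set $Y = P \sqcup M$, and extend $f$ to a function $Y^k \to M$ with $f(c, \ldots, c) = c$ for all $c \in M$.
By Lemma~\ref{lem:qe} and quantifier elimination, a $1$-witness for $(P, \Sa M, f)$ need only handle equality and the following relations between $k$-tuples from $Y$:
\begin{enumerate}[(a), leftmargin=*]
\item $f(u) = c$ for each $c \in M$, if $M$ is finite;
\item $f(u_1) = f(u_2)$ and ``$\{f(u_1), \ldots, f(u_m)\}$ is an edge'', if $T = \hyp_m$;
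\item $f(u) \le f(v)$, if $T = \dlo$.
\end{enumerate}

\begin{proof}[Proof of Theorem~A(7)]
Let $H_r$ be the countable generic $r$-hypergraph.
We use the familiar partite coding, compare \cite[\S~2]{W1}.
Given a countable set $X$ and $R \subseteq X^r$, form the hypergraph on $X \times \{1, \ldots, r\}$ whose edges are the sets $\{(x_1, 1), \ldots, (x_r, r)\}$ with $R(x_1, \ldots, x_r)$.
Embedding it in $H_r$ gives injections $\tau_1, \ldots, \tau_r \colon X \to H_r$ such that
\[
R(x_1, \ldots, x_r) \quad \Longleftrightarrow \quad \{\tau_1(x_1), \ldots, \tau_r(x_r)\} \text{ is an edge.}
\]
There are finitely many relations in (a) and (b), of arity at most $k$ and $km$ respectively.
Coding each of them shows that $D_k(T)$ is trace definable in $\hyp_k$ and $\hyp_{km}$ respectively.

\medskip
For the other direction with $M$ finite, view the characteristic function of the edge relation of $H_k$ as a function into $M$ and extend it to a generic function.
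The inclusion of $H_k$ in the resulting model of $D_k(T)$ is a $1$-witness.
For $T = \hyp_m$, view the edge relation of $H_{km}$ as an $m$-ary relation on $X = (H_{km})^k$.
The coding gives a finite $k$-witness for $H_{km}$ in $H_m$, and Theorem~\ref{thm:upper} applies.
\end{proof}

Finite sets with a linear order on their $k$th power form a Fra\"iss\'e class: to amalgamate, amalgamate the two orders and place the new tuples anywhere.
Its limit $(G, \prec)$ is the generic linear order on $k$-tuples.
It eliminates quantifiers and embeds every countable set with a linear order on its $k$th power.

\begin{proof}[Proof of Theorem~A(6)]
An order embedding $(G^k, \prec) \to (\Q, <)$ is a $k$-witness, so Theorem~\ref{thm:upper} gives one direction.
For the other, order $(Y \times \{0, 1\})^k$ as follows.
Compare tuples first by the value of $f$ on the underlying tuple from $Y$, then by the label $0$ or $1$ of the first entry, and then by an arbitrary fixed linear order.
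Writing $u^i$ for $u \in Y^k$ with every entry labelled $i$, we have
\[
f(u) \le f(v) \quad \Longleftrightarrow \quad u^0 \prec v^1.
\]
Embed $Y \times \{0, 1\}$ in $G$.
By (c), the injections $y \mapsto (y, 0)$ and $y \mapsto (y, 1)$ form a $1$-witness.
\end{proof}

\subsection{Hilbert space and Urysohn space}
The descriptions of formulas obtained here are those of \cite{SAH} and \cite{W4} respectively.
The two finite configurations are adapted from \cite{W4}.

\begin{proof}[Proof of Theorem~A(1)]
The scalar sort is the field $\R$, or the field $\C$ with conjugation.
We check that the inner product controls the theory.
Condition (i) holds because a linear equation $\sum \lambda_i a_i = 0$ is equivalent to $\sum \lambda_i \overline{\lambda_j} \langle a_i, a_j \rangle = 0$.
For (ii) we use the following property of infinite-dimensional Hilbert spaces, which is first order for each $n$.
Given $a_1, \ldots, a_n, b$, there are scalars $\lambda_i, \mu$ and a unit vector $e$ orthogonal to all $a_i$ such that $b = \sum \lambda_i a_i + \mu e$.
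Match these scalars by $\lambda'_i, \mu'$, take a unit vector $e'$ orthogonal to all $a'_i$, and put $b' = \sum \lambda'_i a'_i + \mu' e'$.
The inner products involving $b$ and $b'$ are given by the same expressions in matching scalars, so $(ab, c) \sim (a'b', c')$.

\medskip
Lemma~\ref{lem:control} now gives a finite $2$-witness in the scalars.
Taking real and imaginary parts gives one in $\R$, and Theorem~\ref{thm:upper} applies.

\medskip
Conversely, let $(P, \R, f) \models D_2(\rcf)$.
Apply Lemma~\ref{lem:lower} with $\iota$ the inclusion of $\R$ in the scalars and $g$ the inner product.
For finite $A \subseteq P$, the equations indexed by $A$ are solved by taking $(x^2_t)_{t \in A}$ orthonormal and $x^1_s = \sum_{t \in A} f(s, t) x^2_t$.
\end{proof}

\begin{proof}[Proof of Theorem~A(5)]
Urysohn space realizes every one-point metric extension of a finite subspace, and this is a first order scheme.
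Given $(a, c) \sim (a', c')$ and a new point $b$, match the distances $d(a_i, b)$ by elements $r_i$.
These are positive and satisfy the same triangle inequalities, so some $b'$ has $d(a'_i, b') = r_i$ for all $i$.
Hence the metric $d$ controls the theory, and Lemma~\ref{lem:control} and Theorem~\ref{thm:upper} give one direction.

\medskip
Conversely, let $(P, \Sa R, f) \models D_2(\Th(\Sa R))$.
Apply Lemma~\ref{lem:lower} with $\iota$ the identity and $g((x, z), y) = d(x, y) - z$.
For finite $A \subseteq P$ choose $\delta$ exceeding all $|f(s, t)|$ with $s, t \in A$.
On $A \times \{1, 2\}$ let the distance between $(s, 1)$ and $(t, 2)$ be $3\delta + f(s, t)$, and let all other distances between distinct points be $3\delta$.
All of these lie in $[2\delta, 4\delta]$, so we have a metric space.
Embed it in Urysohn space and take $x^1_s = ((s, 1), 3\delta)$ and $x^2_t = (t, 2)$.
\end{proof}

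\subsection{Brackets and alternating maps with prescribed values}
For the rest of this section $k \ge 2$.
As in \cite{EMRS1}, a {\bf Lazard Lie algebra} is a Lie algebra $L$ with distinguished subspaces $L = L_1 \supseteq \cdots \supseteq L_{k + 1} = 0$ such that $[L_i, L_j] \subseteq L_{i + j}$, where $L_i = 0$ for $i > k$.
Write $[x_1] = x_1$ and $[x_1, \ldots, x_{j + 1}] = [[x_1, \ldots, x_j], x_{j + 1}]$.
For a tuple $v$ from $L$, let $v^*$ be the tuple of all $[v_{i_1}, \ldots, v_{i_j}]$ with $1 \le j \le k$.
By the Jacobi identity and nilpotence, the bracket of two entries of $v^*$ is an integer linear combination of entries of $v^*$, with coefficients that do not depend on $v$.

\begin{lemma}\label{lem:tables}
Let $W$ be a vector space over a field $\F$, let $P$ be a set, and let $f \colon P^k \to W$.
\begin{enumerate}[leftmargin=*]
\item There are an $\F$-vector space $V$, an alternating $k$-linear map $\beta \colon V^k \to W$, and $x^i_s \in V$ such that $\beta(x^1_{s_1}, \ldots, x^k_{s_k}) = f(s_1, \ldots, s_k)$ for all $s_1, \ldots, s_k \in P$.
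\item There are a Lazard Lie algebra $L$ over $\F$ with $L_k = W$, and $x^i_s \in L$, such that $[x^1_{s_1}, \ldots, x^k_{s_k}] = f(s_1, \ldots, s_k)$ for all $s_1, \ldots, s_k \in P$.
\end{enumerate}
\end{lemma}

Part (1) is as in \cite{W4}.
The operators in (2) come from the usual matrix representation of a function on words by a weighted automaton~\cite{Sch}.

\begin{proof}
(1):
Let $V$ have basis $(x^i_s)$, ordered so that $x^i_s < x^j_t$ when $i < j$.
An alternating map can be prescribed freely on increasing $k$-tuples of basis vectors.

\medskip
(2):
Let $U = U_0 \oplus \cdots \oplus U_k$, where $U_k = W$ and, for $j < k$, the space $U_j$ has as basis the words of length $j$ over $P$.
Let $L_i$ consist of the endomorphisms of $U$ which map each $U_j$ into $\bigoplus_{l \ge i + j} U_l$.
Under the commutator, $L = L_1$ is a Lazard Lie algebra.
Evaluation at the empty word identifies $L_k = \operatorname{Hom}(U_0, U_k)$ with $W$.

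\medskip
Let $x^i_s$ append the letter $s$ to each word of length $i - 1$ and vanish on $U_j$ for $j \ne i - 1$.
Here a word $s_1 \cdots s_k$ of length $k$ is read as the vector $f(s_1, \ldots, s_k) \in U_k$.
Compose operators from left to right.
Then $x^i_s x^j_t = 0$ unless $j = i + 1$.
So by induction $[x^1_{s_1}, \ldots, x^k_{s_k}]$ is the product $x^1_{s_1} \cdots x^k_{s_k}$, which sends the empty word to $f(s_1, \ldots, s_k)$.
\end{proof}

\subsection{Lie algebras and bilinear maps over $\F_p$}
Fact~\ref{fact:finite} was proven by d'Elb\'ee, M\"uller, Ramsey, and Siniora~\cite[\S~4]{EMRS1}, following work of Baudisch and Maier.

\begin{fact}\label{fact:finite}
For fixed $k$ and $p$, the finite Lazard Lie algebras over $\F_p$ form a Fra\"iss\'e class.
\end{fact}

So do the alternating bilinear maps $\beta \colon V^2 \to W$ between finite $\F_p$-vector spaces: amalgamate the spaces and let $\beta$ vanish on new pairs of basis vectors.
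The theories of the two limits are $\nil^k_p$ and $\bil_p$.
Structures of either kind are uniformly locally finite.
Hence both theories eliminate quantifiers, and by compactness every structure of either kind embeds in a model of the corresponding theory.

\begin{proof}[Proof of Theorem~A(2) and (3)]
Let $L \models \nil^k_p$, and choose linear maps $\pi_i \colon L \to L$ with kernel $L_i$ for $1 \le i \le k + 1$.
An atomic formula in $v$ says that some linear combination of the entries of $v^*$ lies in some $L_i$.
This is a linear equation in their images under $\pi_i$.
So the functions $\pi_i([x_1, \ldots, x_j])$ with $j \le k$ form a finite $k$-witness for $L$ in its underlying vector space.
Likewise, if $(V, W, \beta) \models \bil_p$, then an atomic formula in tuples $v$ from $V$ and $w$ from $W$ is a linear equation in $v$ or in $(\beta[v], w)$.
So $\beta$ and the inclusions of $V$ and $W$ form a $2$-witness in the vector space $V \oplus W$.
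In both cases apply Theorem~\ref{thm:upper}.

\medskip
Conversely, let $(P, W, f) \models D_k(\vvec_p)$, with $k = 2$ in the bilinear case.
Embed the structure given by Lemma~\ref{lem:tables} in a model of $\nil^k_p$ or $\bil_p$.
The resulting linear injection $\iota$ of $W$ is a $1$-witness, since $\vvec_p$ eliminates quantifiers.
Apply Lemma~\ref{lem:lower} with $g$ the $k$-fold bracket or $\beta$.
\end{proof}

\subsection{Lie algebras and forms over infinite fields}
Let $T$ be the theory of a field.
We now treat a vector space as a two-sorted structure $(V, \F)$ with $\F \models T$.
The language has the vector space operations, a predicate for each formula of $T$, predicates for linear independence, and coordinate functions.
The latter give the coordinates of a vector in the span of an independent tuple, and are $0$ on other inputs.
Fact~\ref{fact:two sorted} is \cite[Lemmas~3.1 and 3.2]{EMRS2} for Lie algebras and is proven in \cite[\S~2]{CH} for forms.

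\begin{fact}\label{fact:two sorted}
The theory of Lazard Lie algebras over models of $T$ has a model companion $\nil^k_T$.
The theory of alternating $k$-linear forms $\beta \colon V^k \to \F$ over models of $T$ has a model companion $\alt^k_T$.
Both companions are complete and eliminate quantifiers.
\end{fact}

For $v \in V^n$ let $\rel(v) = \{\lambda \in \F^n : \sum \lambda_j v_j = 0\}$.
Let $\rho(v)$ be the unique $n \times n$ matrix in reduced row echelon form whose row space is $\rel(v)$.
The function $\rho$ is definable in $(V, \F)$ without parameters.
We show that it can be computed from unary functions.

\begin{lemma}\label{lem:functionals}
Let $V$ be an $\F$-vector space and let $\E$ be a field extending $\F$ with $|\E| > |V| + |\F| + \aleph_0$.
There are $\F$-linear maps $\ell_1, \ell_2, \ldots \colon V \to \E$ such that, for every $n$ and $v \in V^n$, the kernel in $\E^n$ of the matrix $(\ell_i(v_j))_{i, j \le n}$ is spanned by $\rel(v)$.
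In particular $\rho(v)$ is obtained from this matrix by a function definable in the field $\E$.
\end{lemma}

This is the standard way to truncate a linear matroid by a generic matrix.
Lokshtanov, Misra, Panolan, and Saurabh~\cite{LMPS} use Wronskians to make that construction explicit.
We have no need for explicit maps, so we can go in the opposite direction.

\begin{proof}
Let $B$ be a basis of $V$.
By the size of $\E$ we may choose the values $\ell_i(b)$, for $i \ge 1$ and $b \in B$, to be algebraically independent over $\F$.
Let $v$ span a space of dimension $r$, say with basis $v_1, \ldots, v_r$.
Then $\det(\ell_i(v_j))_{i, j \le r}$ is a polynomial over $\F$ in the $\ell_i(b)$.
This polynomial takes the value $1$ when $\ell_1, \ldots, \ell_r$ are replaced by functionals $V \to \F$ dual to $v_1, \ldots, v_r$.
So the determinant is non-zero, and the kernel has dimension at most $n - r$.
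The kernel contains the $\E$-span of $\rel(v)$, which has dimension $n - r$, so the two are equal.
Thus $\rho(v)$ is also the reduced row echelon matrix of the kernel.
\end{proof}

\begin{proof}[Proof of Theorem~A(4)]
Let $S$ be $\nil^k_T$ or $\alt^k_T$, and let $(P, \F, f) \models D_k(T)$.
Apply Lemma~\ref{lem:tables} with $W = \F$ and embed the result in a model of $S$.
Its scalar field is an elementary extension of $\F$, so the inclusion $\iota$ of $\F$ is a $1$-witness.
For forms let $g = \beta$.
For Lie algebras let $g(x_1, \ldots, x_k)$ be the coordinate of $[x_1, \ldots, x_k]$ with respect to the vector $1 \in W$.
By Lemma~\ref{lem:lower}, $D_k(T)$ is trace definable in $S$.

\medskip
For the other direction, let $(V, \F, \ldots) \models S$.
To a tuple $v$ of vectors attach the tuple of scalars
\[
I(v) = (\rho(v), \beta[v]) \quad \text{for forms,} \qquad I(v) = \big(\rho(v^* \bmod L_i)\big)_{2 \le i \le k + 1} \quad \text{for Lie algebras.}
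\]
We claim that, for any tuple $c$ of scalars, the type of $(I(v), c)$ in the field $\F$ determines the type of $(v, c)$.

\medskip
Suppose that $(I(v), c)$ and $(I(w), c')$ have the same type in $\F$.
After passing to a big elementary extension of our model~\cite[Ch.~10]{Hodges}, we may assume that an automorphism $\sigma$ of the field $\F$ takes the first tuple to the second.
In the case of forms put $v^* = v$ and $w^* = w$.
In both cases $\sigma$ carries $\rel(v^*)$ onto $\rel(w^*)$, so
\[
\sum \lambda_j v^*_j \longmapsto \sum \sigma(\lambda_j) w^*_j
\]
is a well-defined $\sigma$-semilinear bijection between the spans of $v^*$ and $w^*$.
For forms it respects $\beta$, because $\sigma(\beta[v]) = \beta[w]$.
For Lie algebras it respects each $L_i$, because $\sigma$ also matches the linear relations modulo $L_i$.
It respects the bracket, because the brackets of entries of $v^*$ and of $w^*$ are given by the same integer combinations.
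So this map and $\sigma$ form an isomorphism of substructures taking $(v, c)$ to $(w, c')$.
The claim follows by quantifier elimination.

\medskip
By Fact~\ref{fact:compact}, every formula in $(v, c)$ is equivalent to $\vartheta(I(v), c)$ for some formula $\vartheta$ of $T$.
As $\F$ is infinite it has an elementary extension $\E$ with $|\E| > |V| + |\F|$, and we may evaluate $\vartheta$ in $\E$.
For forms, Lemma~\ref{lem:functionals} shows that $\beta$, the maps $\ell_i$, and the inclusion $\F \to \E$ form a $k$-witness in $\E$.
For Lie algebras apply the lemma to each $V/L_i$.
Then a $k$-witness consists of the inclusion $\F \to \E$ and the functions $\ell([x_1, \ldots, x_j] \bmod L_i)$, where $j \le k$ and $\ell$ is one of the maps obtained for $V/L_i$.
By Theorem~\ref{thm:upper}, $S$ is locally trace definable in $D_k(T)$.
\end{proof}

This completes the proof of Theorem~A.

\section{An obstruction}
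The argument for Theorem~B is the one Chandra, Furst, and Lipton~\cite{CFL} used to bound from below the multiparty communication complexity of testing a sum; see \cite{BGG} for the corresponding problem in groups.
For the use of the Hales--Jewett theorem~\cite{HJ} in such arguments see \cite{CKKSTT}, where it is credited to Pudl\'ak, and \cite{Shr}.

\begin{fact}[Hales--Jewett]\label{fact:hj}
For all $n, r \ge 1$ there is $N$ with the following property.
For every $r$-coloring of $\{0, \ldots, n\}^N$ there are a non-empty $J \subseteq \{1, \ldots, N\}$ and words $w^0, \ldots, w^n$ of the same color which agree outside $J$, such that $w^i$ has constant value $i$ on $J$.
\end{fact}

\begin{proof}[Proof of Theorem~B]
Suppose that $\Gamma$ has a $k$-witness in a model of $T$.
Let $m \ge 2$ bound the arities in the language of $T$, and put $n = km$.
By (\ref{eq:witness}) and quantifier elimination, the equation
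\[
x_0 = x_1 x_2 \cdots x_n
\]
is a boolean combination of relations $R_1, \ldots, R_t$ on $\Gamma^{n + 1}$, each depending on at most $n$ of the $n + 1$ coordinates.
Color each element of $\Gamma^{n + 1}$ by the truth values of $R_1, \ldots, R_t$.
Any tuple with the color of a solution is a solution.

\medskip
Take $N$ from Fact~\ref{fact:hj} for $n$ and $r = 2^t$.
In an abelian subgroup with at least $2^N$ elements choose $g_1, \ldots, g_N$ so that no non-empty subproduct equals $1$.
This can be done one element at a time, as $g_j$ has at most $2^{j - 1}$ values to avoid.
For $w \in \{0, \ldots, n\}^N$ let $x(w)$ be the solution with $x_i = \prod_{j : w_j = i} g_j$ for $1 \le i \le n$, and give $w$ the color of $x(w)$.
Let $J$ and $w^0, \ldots, w^n$ be as in Fact~\ref{fact:hj}, and put
\[
h = \prod_{j \in J} g_j, \qquad (a_0, \ldots, a_n) = x(w^0), \qquad b = (a_0 h, a_1, \ldots, a_n).
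\]
For $i \ge 1$ the tuple $x(w^i)$ is obtained from $x(w^0)$ by multiplying coordinates $0$ and $i$ by $h$.
So for every $i = 0, \ldots, n$ the tuples $b$ and $x(w^i)$ differ only in coordinate $i$.
Each $R_l$ ignores some coordinate $i$, and hence has the same truth value at $b$, at $x(w^i)$, and at $x(w^0)$.
Thus $b$ has the color of $x(w^0)$ and is a solution.
This gives $h = 1$, a contradiction.
\end{proof}

It follows that Theorem~A(4) fails for every finite field.
In that case $D_k(T)$ is trace equivalent to $\hyp_k$ by Theorem~A(7), while $\nil^k_T$ and $\alt^k_T$ define infinite abelian groups.

\begin{thebibliography}{99}

\bibitem{BGG}
R.~Beigel, W.~Gasarch, and J.~Glenn.
The multiparty communication complexity of Exact-$T$: improved bounds and new problems.
In {\em Mathematical Foundations of Computer Science 2006}, pages 146--156. Springer, 2006.

\bibitem{CFL}
A.~K. Chandra, M.~L. Furst, and R.~J. Lipton.
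Multi-party protocols.
In {\em Proceedings of the 15th ACM Symposium on Theory of Computing}, pages 94--99, 1983.

\bibitem{CKKSTT}
A.~Chattopadhyay, A.~Krebs, M.~Kouck\'y, M.~Szegedy, P.~Tesson, and D.~Th\'erien.
Languages with bounded multiparty communication complexity.
Electronic Colloquium on Computational Complexity, Report No.~117, 2006.

\bibitem{CH}
A.~Chernikov and N.~Hempel.
On $n$-dependent groups and fields III. Multilinear forms and invariant connected components.
arXiv:2412.19921.

\bibitem{EMRS1}
C.~d'Elb\'ee, I.~M\"uller, N.~Ramsey, and D.~Siniora.
Model-theoretic properties of nilpotent groups and Lie algebras.
arXiv:2310.17595.

\bibitem{EMRS2}
C.~d'Elb\'ee, I.~M\"uller, N.~Ramsey, and D.~Siniora.
A two-sorted theory of nilpotent Lie algebras.
arXiv:2407.12452.

\bibitem{HJ}
A.~W. Hales and R.~I. Jewett.
Regularity and positional games.
{\em Trans. Amer. Math. Soc.}, 106:222--229, 1963.

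\bibitem{Hodges}
W.~Hodges.
{\em Model theory}.
Cambridge University Press, 1993.

\bibitem{LMPS}
D.~Lokshtanov, P.~Misra, F.~Panolan, and S.~Saurabh.
Deterministic truncation of linear matroids.
arXiv:1404.4506.

\bibitem{Sch}
M.~P. Sch\"utzenberger.
On the definition of a family of automata.
{\em Information and Control}, 4:245--270, 1961.

\bibitem{Shr}
A.~Shraibman.
A note on multiparty communication complexity and the Hales--Jewett theorem.
arXiv:1706.02277.

\bibitem{SAH}
R.~M. Solovay, R.~D. Arthan, and J.~Harrison.
Some new results on decidability for elementary algebra and geometry.
{\em Ann. Pure Appl. Logic}, 163:1765--1802, 2012.

\bibitem{W1}
E.~Walsberg.
Trace definability I: preservation and characterizations.
arXiv:2504.05566.

\bibitem{W2}
E.~Walsberg.
Trace definability II: model-theoretic linearity.
arXiv:2605.12323.

\bibitem{W3}
E.~Walsberg.
Trace definability III: infinite dimensional space over a model of $T$.
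arXiv:2605.12337.

\bibitem{W4}
E.~Walsberg.
Trace definability IV: higher arity notions.
arXiv:2605.19513.

\end{thebibliography}
\end{document}
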